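\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\co}{\colon}
\newcommand{\ot}{\otimes}
\newcommand{\oth}{\otimes_{\mathrm H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\fmod}{\mathsf{mod}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\cA}{\mathcal{A}}
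\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Uni}{\mathrm{Uni}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\Bij}{Bij}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A K\"unneth theorem for the Boardman--Vogt tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Boardman--Vogt tensor product, arithmetic product, $\infty$-operad, bar construction, polynomial functor}
\subjclass[2020]{18N70, 18M70, 55P48, 18A25}

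\begin{abstract}
We compute, in every arity, the cohomology of the spaces of operations of the Boardman--Vogt tensor product of any two reduced $\infty$-operads of finite type. We do the same for the tensor product of right modules, which extends the arithmetic product of symmetric sequences. For this purpose we attach to a reduced $\infty$-operad a differential graded operad, called its moment operad. We prove that moment operads turn the Boardman--Vogt tensor product into the aritywise tensor product, and that a finite bar construction recovers the cochains on the spaces of operations from them. Closed formulas follow for the Euler characteristics of tensor products, for the Betti numbers of tensor products with little cubes, and for the homology of the operad of $n$ interchanging $H$-space structures.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

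\subsection*{Context, aim and motivation}
The tensor product of Boardman and Vogt~\cite{BV73} associates to operads $P$ and $Q$ the operad $P\ot Q$ whose algebras carry interchanging actions of $P$ and $Q$. It is easy to present and hard to compute. The same is true of its homotopy-invariant form, the tensor product of $\infty$-operads~\cite{HA}, which is the one considered here. The central case in topology is that of \emph{reduced} operads, whose spaces of nullary and unary operations are contractible. For little cubes, the additivity theorem of Dunn and Lurie~\cite{Dun88,HA} gives $\EE_m\ot\EE_n\simeq\EE_{m+n}$.

Much less is known for general $P$ and $Q$. Fiedorowicz and Vogt~\cite{FV15} determined the operations of arity at most two in the strict setting, where the join $P(2)*Q(2)$ appears. Schlank and Yanovski~\cite{SY19} bounded the connectivity of the spaces $(P\ot Q)(k)$, and remarked that an explicit formula for them is probably out of reach beyond low arities. Barkan and Steinebrunner~\cite{BS23} described $P\ot Q$ by an infinite colimit over necklaces. We know of no general formula in the literature even for the Euler characteristic of $(P\ot Q)(k)$.

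The combinatorics of interchange is governed by the arithmetic product of symmetric sequences,
\begin{equation}\label{eq:arith}
(X\boxtimes Y)(n)=\coprod_{ab=n}\sym_n\times_{\sym_a\times\sym_b}\bigl(X(a)\times Y(b)\bigr),
\end{equation}
due to Maia and M\'endez~\cite{MM08} and to Dwyer and Hess~\cite{DH14}, who used it to extend the tensor product to modules. Garner and L\'opez Franco~\cite{GLF16} derived the Boardman--Vogt tensor product from the interaction of $\boxtimes$ with substitution. Gambino, Garner and Vasilakopoulou constructed the arithmetic product of coloured symmetric sequences in~\cite{GGV22}, and used it in~\cite{GGV25} to tensor coloured operads and their bimodules. These works explain how $P\ot Q$ is assembled. In another direction, Bremner and Dotsenko~\cite{BD20} used $\boxtimes$ to count its operations when $P$ and $Q$ are free operads without constants.

The aim of this paper is to compute the cohomology of $(P\ot Q)(k)$ for all reduced $P$ and $Q$ of finite type. Our starting point is that $\boxtimes$ multiplies the Dirichlet series $\sum_n |X(n)|/(n!\,n^s)$ of~\cite{MM08}. If $X$ and $Y$ are finite, we may set $s=-k$ and find that the \emph{moments}
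\begin{equation}\label{eq:moments}
m_k(X)=\sum_n \frac{|X(n)|}{n!}\,n^k
\end{equation}
satisfy $m_k(X\boxtimes Y)=m_k(X)\,m_k(Y)$. We lift the moments, and this identity, to operads and their modules. We then solve the resulting moment problem, by showing how to recover the cohomology from the moments.

\subsection*{Main results}
Let $R$ be $\ZZ$ or a field, and let $P^\ot$ be the $\infty$-category of operators of a reduced $\infty$-operad $P$. Let $W$ be the presheaf $\ang n\mapsto R^n$ on $P^\ot$, so that $W^{\ot k}$ plays the role of the function $n\mapsto n^k$. The \emph{moment operad} of $P$ is the derived coendomorphism operad
\[
\cE(P)(k)=\mathbf{R}\!\Hom(W,W^{\ot k}).
\]
It is a dg operad with a map to the commutative operad $\Com$. Our main result, Theorem~\ref{thm:kunneth}, states that if the spaces $P(k)$ and $Q(k)$ have finitely generated homology in each degree, then there is an $\sym_k$-equivariant equivalence
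\begin{equation}\label{eq:main}
C^*\bigl((P\ot Q)(k);R\bigr)\;\simeq\;B\bigl(\Com,\ \cE(P)\oth\cE(Q),\ I\bigr)(k)
\end{equation}
for all $k\geq1$. Here $\oth$ is the aritywise tensor product. The bar construction on the right is a finite sum, indexed by the forests with $k$ labelled leaves, in which a vertex with $r$ inputs contributes a shifted copy of $\cE(P)(r)\ot\cE(Q)(r)$. The theorem includes a corresponding formula for tensor products of right modules.

The formula is the combination of two results. The first (Theorem~\ref{thm:mult}) is that $\cE(P\ot Q)\simeq\cE(P)\oth\cE(Q)$ as dg operads. The second (Theorem~\ref{thm:inversion}) is the inversion formula $C^*(P(k))\simeq B(\Com,\cE(P),I)(k)$. It is essential that the first result holds at the level of operads, since the differential of the bar construction uses composition.

We draw four consequences. The Euler characteristics of $P\ot Q$ are given by a universal formula in those of $P$ and $Q$ (Corollary~\ref{cor:euler}). If $P(2)\neq\emptyset$ and $f_P(q,x)$ is the exponential generating series of the Poincar\'e series of the spaces $P(k)$ over a field, then
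\[
f_{P\ot\EE_n}(q,x)=f_P(q,q^nx)^{1/q^n}
\]
(Corollary~\ref{cor:cubes}); for $P=\EE_1$ this gives the Betti numbers of Euclidean configuration spaces~\cite{Coh76}. Every factorisation of $\EE_n$ into operads of finite type is homologically one of those given by additivity (Corollary~\ref{cor:factors}). Finally, we compute the integral homology of the operad of $n$ interchanging unital multiplications, the subject of the Eckmann--Hilton argument (Corollary~\ref{cor:uni}). For $n=2$, its Poincar\'e polynomial in arity four is $1+275q+265q^2+15q^3$.

Several ingredients have precedents. Homological algebra with the tensor powers of $W$ on finite pointed sets goes back to Pirashvili~\cite{Pir00}. Vespa~\cite{Ves18} showed that the Ext groups between tensor powers of abelianisation on free groups form a prop freely generated by an operad, and Lemma~\ref{lem:prop} adapts her argument. Polynomial functors on free groups are described by operadic modules in~\cite{Pow21,Aro25}, and those on free algebras over an operad of sets are studied in~\cite{HPV15}. The inversion formula has the shape of the (co)bar formulas of Goodwillie calculus~\cite{AC11,BB24}, although we do not use them. Hess and Knudsen~\cite{HK18} have a K\"unneth spectral sequence for modules over little cubes, which relies on additivity.

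We should say what~\eqref{eq:main} does not give. It determines the cochains of $(P\ot Q)(k)$ with their $\sym_k$-action, but we do not compute their cup products or the composition maps of $P\ot Q$. We also do not treat operads with several colours or with non-trivial unary operations.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes our conventions. Section~\ref{sec:moments} constructs moment operads, and Section~\ref{sec:mult} shows that they are multiplicative. Section~\ref{sec:poly} studies polynomial functors on free algebras, which are used in Section~\ref{sec:inversion} to prove the inversion formula. Section~\ref{sec:applications} contains the K\"unneth theorem and its applications.

\section{Operads, modules and bar constructions}\label{sec:prelim}

Throughout, $R$ is $\ZZ$ or a field and complexes are graded homologically. We write $\D$ for the derived $\infty$-category of $R$, $\fmod\subset\D$ for the ordinary category of finitely generated free modules, and $\Sp$ for the $\infty$-category of spaces. The chains, reduced chains and cochains of a space $X$ are $R[X]$, $\wt R[X]$ and $C^*(X)=R[X]^\vee$. An $\sym_k$-equivariant equivalence is an equivalence in $\Fun(B\sym_k,\D)$.

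A complex is \emph{of finite type} if its homology is finitely generated in each degree. It is \emph{admissible} if, in addition, its homology is bounded above. A space $X$ is of finite type if $R[X]$ is, or equivalently if $C^*(X)$ is admissible~\cite[\S3.F]{Hat02}. For functors into $\D$, we write $[F,G]$ for the derived mapping complex, $F\ot G$ for the pointwise tensor product and $F\boxdot G$ for the external one.

\begin{lem}\label{lem:finite}
Let $U\co\cJ\to\D$ have connective values and let $F\co\cJ\to\fmod$.
\begin{enumerate}[(i)]
\item If $V$ is admissible, then $[U,F]\ot V\to[U,F\ot V]$ is an equivalence.
\item If $U',F'$ are functors of the same kind on $\cJ'$ and $[U',F']$ is admissible, then the map $[U,F]\ot[U',F']\to[U\boxdot U',F\boxdot F']$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear if $V$ is perfect. In general, for each $m$, the complex $V$ is the sum of a perfect complex and a complex $V'$ with homology in degrees $<-m$. For $V'$, both sides have homology in degrees $\leq-m$. In (ii), the target is $[U,F\ot[U',F']]$ because $F$ has dualisable values, so (i) applies.
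\end{proof}

We use $\infty$-operads $P^\ot\to\Fin_*$ in the sense of~\cite{HA}, and write $\ang n=\{*,1,\dots,n\}$.

\begin{defi}[Reduced $\infty$-operad, right module]
An $\infty$-operad $P$ is \emph{reduced} if its underlying $\infty$-category is equivalent to a point and its space of nullary operations is contractible. We then identify the objects of $P^\ot$ with the $\ang n$, and write $P(k)$ for the space of $k$-ary operations. Let $\Env(P)\subset P^\ot$ be the subcategory of active maps. A \emph{right $P$-module} is a presheaf of spaces $M$ on $\Env(P)$, and $P$ itself is the module represented by $\ang1$. We say that $P$, or $M$, is \emph{of finite type} if every $P(k)$, or $M(k)$, is.
\end{defi}

We need the following standard facts, for reduced $P$ and $Q$.
\begin{enumerate}[(O1)]
\item The $\infty$-category $\Alg_P$ of $P$-algebras in spaces is the full subcategory of $\Fun(P^\ot,\Sp)$ on the functors $A$ for which the inert maps give $A(\ang n)\simeq A(\ang1)^n$~\cite[2.4.1.7]{HA}.
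\item There is a functor $\nu\co P^\ot\times Q^\ot\to(P\ot Q)^\ot$ covering the smash product of pointed sets. Restriction along $\nu$ identifies $\Alg_{P\ot Q}$ with the full subcategory of $\Fun(P^\ot\times Q^\ot,\Sp)$ on the functors that are algebras in each variable~\cite[\S2.2.5, \S3.2.4]{HA}.
\item Algebras over a unital $\infty$-operad in a cocartesian symmetric monoidal $\infty$-category $\cC$ are the same as functors from its underlying $\infty$-category to $\cC$~\cite[2.4.3.9]{HA}.
\item The forgetful functor $\Alg_P\to\Sp_*$ is conservative, preserves sifted colimits and has a left adjoint $\Free$. The restriction of $\Free(X)$ to $\Env(P)$ is the left Kan extension of $\ang n\mapsto X^n$ along $\Env(\EE_0)\to\Env(P)$~\cite[\S3.1.3, \S3.2.3]{HA}. Here $\Env(\EE_0)$ is the category of finite sets and injections.
\end{enumerate}
The $\infty$-operad $P\ot Q$ is again reduced. Indeed, it is unital by~\cite[2.3.1.9]{HA}. By (O3), applied to $P$, $Q$ and $P\ot Q$, the $\infty$-category of functors from its underlying $\infty$-category to $\Sp$ is equivalent to $\Sp$ by evaluation at an object. This forces the underlying $\infty$-category to be a point.

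\begin{defi}[Tensor product of modules]
For a right $P$-module $M$ and a right $Q$-module $N$, the right $(P\ot Q)$-module $M\boxtimes N$ is the left Kan extension of $M\times N$ along the opposite of $\nu\co\Env(P)\times\Env(Q)\to\Env(P\ot Q)$.
\end{defi}

This is the $\infty$-categorical form of the construction in~\cite{DH14,HK18}. It sends the free modules on symmetric sequences $X$ and $Y$ to the free module on their arithmetic product~\eqref{eq:arith}. In particular, $P\boxtimes Q=P\ot Q$.

For $S\subseteq\{1,\dots,n\}$, the endomorphism of $\ang n$ that fixes $S$ and sends everything else to $*$ has a contractible space of lifts $e_S$ to $P^\ot$. These are commuting idempotents in the homotopy category. So a functor $Z$ from $P^\ot$ to $\D$, of either variance, splits as $Z(\ang n)\simeq\bigoplus_S\cro_{|S|}Z$. Here the \emph{cross-effect} $\cro_nZ$ is the summand of $Z(\ang n)$ killed by $e_S$ for all proper subsets $S$. We say that $Z$ has \emph{degree $\leq d$} if $\cro_nZ=0$ for $n>d$. Such functors are closed under cofibres and extensions.

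\begin{defi}[Pair]
A \emph{pair} $(\cE,\cN)$ consists of a dg operad $\cE$ with $\cE(0)=0$ and $\cE(1)=R$, and a right $\cE$-module $\cN$ with $\cN(0)=0$, all of whose complexes are torsion-free. Two pairs are \emph{equivalent} if they are related by a zigzag of quasi-isomorphisms of pairs. We write $\oth$ for the aritywise tensor product of operads and modules, and $\Com$ for the operad with $\Com(k)=R$ for $k\geq1$.
\end{defi}

Recall from~\cite{Fre04} that the bar construction $B\cE(k)$ is a sum over rooted trees with $k$ labelled leaves, in which a vertex with $r\geq2$ inputs contributes $\cE(r)[1]$. Its differential contracts edges, and $B\cE(1)=R$. The bar construction with coefficients is
\begin{equation}\label{eq:bar}
B(\cN,\cE,I)(k)=\bigoplus_{\pi}\cN(\pi)\ot V_\pi,\qquad V_\pi=\bigotimes_{S\in\pi}B\cE(S),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,k\}$, each viewed as its set of blocks. The differential has a further term, which composes a root vertex into $\cN$ and so increases the number of blocks. Filtering by forests shows that~\eqref{eq:bar} sends equivalent pairs to equivariantly equivalent complexes. Moreover, $B(\cE,\cE,I)$ is quasi-isomorphic to the unit symmetric sequence $I$.

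\section{Moment operads}\label{sec:moments}

Moment operads are derived coendomorphism operads. Since we will compute them over several different indexing categories, we begin with a general construction.

\begin{defi}[Datum, model]
A \emph{datum} $(\cJ,W,U)$ consists of a small $\infty$-category $\cJ$ and functors $W\co\cJ\to\fmod$ and $U\co\cJ\to\D$. A \emph{model} for it consists of:
\begin{itemize}
\item a small ordinary category $\cC$ and a localisation $\lambda\co\cC\to\cJ$;
\item a cofibrant object $\wt W$ in the projective model structure on $\cC$-diagrams of complexes, with a trivial fibration $\wt W\to W\lambda$;
\item a cofibrant diagram $\wt U$, with an equivalence between its derived left Kan extension $\lambda_!\wt U$ and $U$.
\end{itemize}
The \emph{associated pair} is given by $\cE(k)=\Hom(\wt W,\wt W^{\ot k})$ for $k\geq2$ and $\cN(k)=\Hom(\wt U,\wt W^{\ot k})$ for $k\geq1$, with the structure maps given by composition.
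\end{defi}

Models exist, since the last vertex map $\Delta_{/\cJ}\to\cJ$ is a localisation~\cite{Ste17}. Restriction along $\lambda$ is fully faithful, so $\cE(k)\simeq[W,W^{\ot k}]$ and $\cN(k)\simeq[U,W^{\ot k}]$. The next proof uses the endomorphism operad of a map, as in~\cite{BM03}.

\begin{lem}\label{lem:invariance}
Let $(\cJ,W,U)$ and $(\cJ',W',U')$ be data. Suppose given $u\co\cJ\to\cJ'$ with $u^*W'\cong W$, and a map $\theta\co U\to u^*U'$. If the induced maps
\[
[W',W'^{\ot k}]\to[W,W^{\ot k}],\qquad [U',W'^{\ot k}]\to[U,W^{\ot k}]
\]
are equivalences for all $k\geq1$, then the pairs associated to any two models are equivalent.
\end{lem}

\begin{proof}
We may assume that $\wt U$ represents $\lambda^*U$, since the unit $\wt U\to\lambda^*U$ induces a quasi-isomorphism of right modules, and likewise for $\wt U'$.

Suppose first that $u$ is covered by a functor $v\co\cC\to\cC'$ and that there is a trivial fibration $p\co\wt W\to v^*\wt W'$ over $W\lambda$. The pairs $(a,b)\in\cE'(k)\times\cE(k)$ with $v^*(a)\,p=p^{\ot k}\,b$ form an operad $\cE''$. As $p^{\ot k}$ is a trivial fibration and $\wt W$ is cofibrant, the projection $\cE''\to\cE'$ is a trivial fibration. The first hypothesis then says that $\cE''\to\cE$ is a quasi-isomorphism. Representing $\theta$ by a map $\wt U\to v^*\wt U'$, we obtain maps of right $\cE''$-modules
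\[
\cN'\longrightarrow\Hom(\wt U,v^*\wt W'^{\ot\bullet})\longleftarrow\cN.
\]
The left one is a quasi-isomorphism by the second hypothesis, and the right one because $p^{\ot k}$ is.

If no $p$ is given, we pass through a cofibrant resolution of $\wt W\times_{W\lambda}v^*\wt W'$, which maps to both factors by trivial fibrations. If no $v$ is given, we use the functors $\cC\leftarrow\Delta_{/\cC}\to\Delta_{/\cJ}\to\Delta_{/\cJ'}\leftarrow\Delta_{/\cC'}\to\cC'$.
\end{proof}

\begin{defi}[Moment operad, moment module]
Let $P$ be a reduced $\infty$-operad and $M$ a right $P$-module. Let $\cJ_P=(P^\ot)^\op$. Let $W(\ang n)=R^n$ be the module of pointed functions $\ang n\to R$, and let $U_M$ be the left Kan extension of $R[M]$ along $\Env(P)^\op\to\cJ_P$. The pair associated to $(\cJ_P,W,U_M)$ consists of the \emph{moment operad} $\cE(P)$ and the \emph{moment module} $\cE(P;M)$.
\end{defi}

By Lemma~\ref{lem:invariance}, this pair is well defined up to equivalence. We write $t=W^\vee$ for the pointwise dual of $W$, so that $\cE(P)(k)\simeq[t^{\ot k},t]$. Both $W^{\ot k}$ and $t^{\ot k}$ have degree $\leq k$, with $n$-th cross-effect $R[\Sur(k,n)]$.

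\begin{ex}
Let $M$ be the free module on a finite symmetric sequence of sets $X$ with free actions. Then $\cE(P;M)(k)\simeq\prod_n\Hom_{\sym_n}(R[X(n)],(R^n)^{\ot k})$ is a free module whose rank is the moment $m_k(X)$ of~\eqref{eq:moments}.
\end{ex}

\begin{lem}\label{lem:com}
For a suitable model, there is a map of operads $\cE(P)\to\Com$ such that $\cE(P;P)$ is the resulting right module $\Com$.
\end{lem}

\begin{proof}
Take a localisation $\cC\to\cJ_P$ and an object $c$ over $\ang1$. Form $\cC_+$ by freely adjoining an object $c_+$ and an arrow $c_+\to c$. The retraction $\cC_+\to\cC$ is left adjoint to the inclusion, so $\cC_+\to\cJ_P$ is again a localisation. Take $\wt U=R[\cC_+(c_+,-)]$, and build $\wt W$ from $\wt U$ by attaching cells at objects of $\cC$ only. Then $\wt W(c_+)=R$. Hence $\Hom(\wt U,\wt W^{\ot k})=R$, and evaluation at $c_+$ is the required map.
\end{proof}

We now give a criterion for the first hypothesis of Lemma~\ref{lem:invariance}. It says that the complexes $[W,W^{\ot k}]$ depend only on the maps between certain algebras.

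\begin{lem}\label{lem:comparison}
Let $u\co\cJ\to\cJ'$ and $W\co\cJ'\to\fmod$ be functors. For a connective complex $V$, let $h_V$ be the presheaf of spaces $\Map_\D(W(-),V)$ on $\cJ'$. If $u^*$ is fully faithful on the presheaves $h_V$, then $[W,W^{\ot k}]\to[u^*W,u^*W^{\ot k}]$ is an equivalence for all $k$.
\end{lem}

\begin{proof}
Put $t=W^\vee$, and consider the functors $\Psi\co\fmod\to\D$ for which $[\Psi t,t]\to[u^*\Psi t,u^*t]$ is an equivalence. They are closed under colimits and shifts. For $\Psi=R[\Hom(R^m,-)]$ we have $\Psi t=R[h_{R^m}]$, and
\[
\Omega^\infty\bigl[R[h_{R^m}],t[i]\bigr]\simeq\Map(h_{R^m},h_{R[i]})\qquad(i\geq0).
\]
The same formula holds after restriction along $u$, so the class contains these functors $\Psi$. They are the representables, which generate $\Fun(\fmod,\D)$. Hence the class contains every functor. Take $\Psi=(-)^{\ot k}$ and dualise.
\end{proof}

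When $\cJ'=\cJ_P$, the presheaf $h_V$ is the $P$-algebra $\ang n\mapsto(\Omega^\infty V)^n$.

\begin{prop}\label{prop:admissible}
If $P$ is of finite type, then each $\cE(P)(k)$ is admissible.
\end{prop}

\begin{proof}
Let $Y=R[P^\ot(\ang k,-)]$. This functor has connective values of finite type, and $[Y,t]=R^k$. It has degree $\leq k$, because the summand of $Y(\ang n)$ lying over a map $\ang k\to\ang n$ is fixed by the idempotent of its image.

Suppose that $Z\co P^\ot\to\D$ has degree $\leq k$ and has $m$-connective values of finite type. Then $H_mZ(\ang n)$ is spanned by the images of the $e_S$ with $|S|\leq k$, and each of these factors through $\ang k$. So a finite set of generators of $H_mZ(\ang k)$ gives a map $Y[m]^{\oplus r}\to Z$ which is surjective on $H_m$ at every object. Its cofibre has degree $\leq k$ and has $(m+1)$-connective values of finite type.

Start with $Z_0=t^{\ot k}$ and iterate this step to obtain $Z_0\to Z_1\to\cdots$. The cofibre of $[Z_m,t]\to[Z_0,t]$ is perfect, and $[Z_m,t]$ has homology in degrees $\leq-m$. So $[Z_0,t]$ is admissible.
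\end{proof}

\section{Moments of a tensor product}\label{sec:mult}

We can now lift the identity $m_k(X\boxtimes Y)=m_k(X)\,m_k(Y)$ to operads and modules.

\begin{thm}[Multiplicativity]\label{thm:mult}
Let $P$ and $Q$ be reduced $\infty$-operads, with right modules $M$ and $N$. If all $\cE(Q)(k)$ and $\cE(Q;N)(k)$ are admissible, then there is an equivalence of pairs
\[
\bigl(\cE(P\ot Q),\ \cE(P\ot Q;M\boxtimes N)\bigr)\simeq\bigl(\cE(P)\oth\cE(Q),\ \cE(P;M)\oth\cE(Q;N)\bigr).
\]
\end{thm}

\begin{proof}
Consider the datum $(\cJ_P\times\cJ_Q,\ W\boxdot W,\ U_M\boxdot U_N)$ and the functor $\nu\co\cJ_P\times\cJ_Q\to\cJ_{P\ot Q}$. Since $\nu$ covers the smash product, $\nu^*W\cong W\boxdot W$. By transitivity of Kan extensions, $U_{M\boxtimes N}\simeq\nu_!(U_M\boxdot U_N)$.

We check the hypotheses of Lemma~\ref{lem:invariance} for $\nu$. The presheaves $h_V$ are $(P\ot Q)$-algebras, so the first follows from (O2) and Lemma~\ref{lem:comparison}. The second holds by adjunction. Thus the pair on the left is equivalent to the pair associated to the product datum.

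A product of localisations is a localisation, and an external tensor product of cofibrant diagrams is cofibrant. So models for the two factors give a model $(\cC_P\times\cC_Q,\ \wt W_P\boxdot\wt W_Q,\ \wt U_M\boxdot\wt U_N)$ for the product datum. Taking external tensor products of natural transformations defines a map from the pair on the right to the pair associated to this model. It is a quasi-isomorphism by Lemma~\ref{lem:finite}(ii).
\end{proof}

\section{Polynomial functors on free algebras}\label{sec:poly}

To invert the passage to moments we replace $P^\ot$ by the algebraic theory of $P$, where the tensor powers of $W$ are better behaved. Fix a reduced $\infty$-operad $P$.

Let $\Fr_P\subset\Alg_P$ be the full subcategory on the algebras $F(n)=\Free(\ang n)$. It has finite coproducts and a zero object $F(0)$. As $F(n)$ corepresents evaluation at $\ang n$, we obtain a functor $j\co\cJ_P\to\Fr_P$. By (O4) and~\cite[5.5.8.22]{HTT}, restriction along $j$ identifies the product-preserving functors $\Fr_P^\op\to\Sp$ with $\Alg_P$. By the Yoneda embedding, the same holds with any $\infty$-category with finite products in place of $\Sp$.

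We extend $W$ to a coproduct-preserving functor on $\Fr_P$ by $W(A)=\Map(A,R)^\vee$, where $R$ is a $P$-algebra under addition. By Lemmas~\ref{lem:invariance} and~\ref{lem:comparison}, the datum $(\Fr_P,W,j_!U_M)$ also yields the pair $(\cE(P),\cE(P;M))$. In this section and the next we use a model for this datum, and write $\cE=\cE(P)$. Degrees of functors on $\Fr_P$ are measured by restriction along $j$.

\begin{lem}\label{lem:linear}
Let $Z\co\Fr_P\to\D$. If $Z$ is constant, then $[W,Z]=0$. If $Z$ preserves finite coproducts, then evaluation gives $[W,Z]\simeq Z(F(1))$.
\end{lem}

\begin{proof}
The colimit of $W$ is its value at the terminal object $F(0)$, which is zero. This proves the first claim. Functors $\Fr_P\to\D$ preserving finite coproducts are $P$-algebras in $(\D^\op,\oplus)$. By (O3), evaluation at $F(1)$ is an equivalence from the $\infty$-category of such functors to $\D$, and it sends $W$ to $R$.
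\end{proof}

The coproduct functor $\amalg\co\Fr_P^l\to\Fr_P$ is left adjoint to the diagonal. Hence restriction along the diagonal is left adjoint to restriction along $\amalg$, and so
\begin{equation}\label{eq:adjunction}
[W^{\ot l},Z]\simeq[W^{\boxdot l},Z\circ\amalg].
\end{equation}

\begin{lem}\label{lem:detect}
Let $Z\co\Fr_P\to\D$ have finite degree and satisfy $Z(F(0))=0$. If $[W^{\ot l},Z]=0$ for all $l\geq1$, then $Z=0$.
\end{lem}

\begin{proof}
Otherwise, let $l\geq1$ be maximal with $\cro_lZ\neq0$. As $\Fr_P$ is pointed, we have the usual splitting $Z\circ\amalg\simeq\bigoplus_SZ_S$ into cross-effects. Here $S\subseteq\{1,\dots,l\}$, and $Z_S$ depends only on the variables in $S$ and vanishes when one of them is $F(0)$. If $S$ is proper, then $Z_S$ is constant in some variable, so it does not contribute to~\eqref{eq:adjunction}, by Lemma~\ref{lem:linear}. The remaining summand preserves finite coproducts in each variable, by maximality of $l$. Its value at $(F(1),\dots,F(1))$ is $\cro_lZ$. Applying Lemma~\ref{lem:linear} in each variable gives $[W^{\ot l},Z]\simeq\cro_lZ\neq0$, a contradiction.
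\end{proof}

Let $\cA$ be the dg category with objects $l\geq1$ and
\[
\cA(l,m)=\bigoplus_{f\in\Sur(m,l)}\ \bigotimes_{i=1}^l\cE\bigl(f^{-1}(i)\bigr).
\]
Right $\cE$-modules that vanish in arity zero are the covariant dg functors on $\cA$. In particular, $l\mapsto\wt W^{\ot l}$ is a dg functor from $\cA$ to diagrams of complexes.

\begin{lem}\label{lem:prop}
If all $\cE(k)$ are admissible, then this functor induces equivalences $\cA(l,m)\simeq[W^{\ot l},W^{\ot m}]$.
\end{lem}

\begin{proof}
Since $W$ preserves coproducts, $W^{\ot m}\circ\amalg$ is the sum, over all maps $f\co m\to l$, of the external products of the functors $W^{\ot f^{-1}(i)}$. By Lemma~\ref{lem:linear}, $[W,W^{\ot0}]=0$ and $[W,W]\simeq R$. So~\eqref{eq:adjunction} and Lemma~\ref{lem:finite}(ii) identify $[W^{\ot l},W^{\ot m}]$ with $\cA(l,m)$. The counit of the adjunction is induced by the fold map. Hence this identification sends $\varphi_1\ot\dots\ot\varphi_l$ to the pointwise tensor product of the $\varphi_i$ followed by the shuffle determined by $f$, as required.
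\end{proof}

We next construct functors that are dual to the $W^{\ot l}$ and that contain the spaces of operations. For a functor $\Phi$ of $k$ pointed spaces with values in a cocomplete stable $\infty$-category, let $\bar\Phi$ be the total cofibre of the cube obtained by replacing subsets of the variables by a point. Let
\[
\partial\Phi=\colim_m\ \Sigma^{-km}\,\bar\Phi(S^m,\dots,S^m)
\]
be its multilinearisation evaluated at $(S^0,\dots,S^0)$, as in~\cite{Goo03}. This construction commutes with colimit-preserving functors of the target. It carries an $\sym_k$-action when $\Phi$ is symmetric.

For $\Phi=\bigotimes_i\wt R[X_i]^{\ot a_i}$, we have $\partial\Phi=R$ if all $a_i=1$. Otherwise $\partial\Phi=0$: either $\bar\Phi=0$, or the terms of the colimit become arbitrarily highly connected. Expanding tensor powers, we find for $X=X_1\vee\dots\vee X_k$ that
\begin{equation}\label{eq:derivatives}
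\partial\bigl(\wt R[X]^{\ot l}\bigr)\simeq R[\Bij(k,l)],\qquad\partial\bigl(R[X^l]\bigr)\simeq R[\Inj(k,l)].
\end{equation}
These equivalences are $\sym_k$-equivariant, and natural for bijections and injections in $l$ respectively. Since the complexes are concentrated in degree zero, this can be checked on homology, where it is clear.

\begin{prop}\label{prop:G}
For each $k\geq1$ there is a functor $G^k\co\Fr_P\to\D$ with an $\sym_k$-action such that:
\begin{enumerate}[(i)]
\item $[j_!U_M,G^k]\simeq C^*(M(k))$, equivariantly, for every right $P$-module $M$;
\item $G^k$ has degree $\leq k$ and $G^k(F(0))=0$;
\item $[W^{\ot l},G^k]\simeq R[\Bij(k,l)]$, equivariantly for $\sym_k\times\sym_l$.
\end{enumerate}
\end{prop}

\begin{proof}
For a pointed space $X$, let $H(X)=R[\Map(-,\Free(X))]$, a functor $\Fr_P^\op\to\D$. Put $G_k=\partial H(X_1\vee\dots\vee X_k)$, and let $G^k$ be its pointwise dual. For any $Z\co\Fr_P\to\D$, the complex $[Z,G^k]$ is the dual of the coend $Z\ot_{\Fr_P}G_k$.

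By (O4), the restriction of $H(X)$ to $\Env(P)$ is the left Kan extension of $l\mapsto R[X^l]$ from the category of injections. By~\eqref{eq:derivatives}, the restriction of $G_k$ is therefore the left Kan extension of $R[\Inj(k,-)]$, which is $R[\Env(P)(\ang k,-)]$. The Yoneda lemma now gives (i). For (ii), note that $G_k(F(n))$ is a sum indexed by the maps $k\to n$, and that each summand is fixed by the idempotent of the image of its index.

For (iii), we claim that $W^{\ot l}\ot_{\Fr_P}H(X)\simeq\wt R[X]^{\ot l}$, naturally in $X$ and $\sym_l$-equivariantly. If $X$ is a finite pointed set, then $H(X)$ is representable and this is the Yoneda lemma. Both sides preserve sifted colimits in $X$, and $\Sp_*$ is freely generated by $\Fin_*$ under sifted colimits, so the claim follows. Now apply $\partial$ and use~\eqref{eq:derivatives}.
\end{proof}

\section{The inversion formula}\label{sec:inversion}

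We are ready to recover the cohomology of a module from its moments. The hypothesis below is placed on $\cE(P)$ rather than on $P$, since this is what we will know about a tensor product.

\begin{thm}[Inversion]\label{thm:inversion}
Let $P$ be a reduced $\infty$-operad such that all $\cE(P)(k)$ are admissible. For every right $P$-module $M$ and every $k\geq1$, there is an $\sym_k$-equivariant equivalence
\[
C^*(M(k))\simeq B\bigl(\cE(P;M),\cE(P),I\bigr)(k).
\]
\end{thm}

\begin{proof}
Let $\cC\to\Fr_P$ be the localisation in our model. The dg functor $l\mapsto\wt W^{\ot l}$ induces an adjunction $L\dashv\rho$ between the derived $\infty$-category of contravariant $\cA$-modules and $\Fun(\cC,\D)$, where
\[
L(T)=\wt W^{\ot\bullet}\ot^{\mathbf L}_\cA T,\qquad\rho(Z)(l)=[W^{\ot l},Z].
\]
We show that the counit at $G^k$ is an equivalence, and identify its source with a bar construction.

Consider the contravariant $\cA$-module $T_k(l)=B(\cA(l,-),\cE,I)(k)$, with its $\sym_k$-action. For any right $\cE$-module $\cN$ we have $\cN\ot_\cA T_k=B(\cN,\cE,I)(k)$. By~\eqref{eq:bar}, $T_k$ has a finite filtration whose quotients are sums of modules $\cA(-,|\pi|)\ot V_\pi$, with each $V_\pi$ torsion-free and admissible. In particular, tensoring with $T_k$ computes the derived tensor product.

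The symmetric sequence $B(\cA(l,-),\cE,I)$ is the $l$-th convolution power of $B(\cE,\cE,I)\simeq I$. So $T_k(l)\simeq R[\Bij(k,l)]$. By Proposition~\ref{prop:G}(iii), the module $\rho(G^k)$ has the same homology, with the same actions. Now $\cA(l,m)=0$ for $l>m$, and $\cA(k,k)=R[\sym_k]$. Hence a module whose homology is concentrated at the object $k$ and in degree zero is equivalent to its homology: one truncates first in the objects and then in the degree. This is natural for the extra $\sym_k$-action, so $\rho(G^k)\simeq T_k$ equivariantly. The counit therefore becomes an equivariant map
\begin{equation}\label{eq:counit}
\varepsilon\co B(\wt W^{\ot\bullet},\cE,I)(k)\longrightarrow G^k.
\end{equation}

For admissible $V$, the unit of the adjunction at $\cA(-,m)\ot V$ has components
\[
\cA(l,m)\ot V\to[W^{\ot l},W^{\ot m}\ot V].
\]
These are equivalences by Lemmas~\ref{lem:prop} and~\ref{lem:finite}(i). By the filtration, the unit at $T_k\simeq\rho(G^k)$ is an equivalence. The triangle identity then shows that $\rho(\varepsilon)$ is an equivalence.

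The source of $\varepsilon$ is a finite extension of the functors $W^{\ot|\pi|}\ot V_\pi$. It thus descends to $\Fr_P$, has degree $\leq k$ and vanishes on $F(0)$. The same is true of $G^k$, by Proposition~\ref{prop:G}(ii). So Lemma~\ref{lem:detect} applies to the cofibre of $\varepsilon$, and $\varepsilon$ is an equivalence.

Finally, we apply $\Hom(\wt U,-)$ to~\eqref{eq:counit}. The target becomes $C^*(M(k))$ by Proposition~\ref{prop:G}(i). For the source, we use the equivariant map
\[
B\bigl(\Hom(\wt U,\wt W^{\ot\bullet}),\cE,I\bigr)(k)\longrightarrow\Hom\bigl(\wt U,B(\wt W^{\ot\bullet},\cE,I)(k)\bigr).
\]
It is a quasi-isomorphism on each quotient of the filtration by the number of blocks, by Lemma~\ref{lem:finite}(i).
\end{proof}

For computations it is useful to know that, for $M=P$, the filtration by the number of blocks splits as soon as $P$ has a binary operation. This is an analogue of the Poincar\'e--Birkhoff--Witt theorems of~\cite{Sto93,LP08}.

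\begin{prop}\label{prop:split}
In the situation of Theorem~\ref{thm:inversion}, suppose that $P(2)\neq\emptyset$. Then there are equivalences, not necessarily equivariant,
\[
C^*(P(k))\simeq\bigoplus_\pi\ \bigotimes_{S\in\pi}B\cE(P)(S),
\]
where $\pi$ runs over the partitions of $\{1,\dots,k\}$.
\end{prop}

\begin{proof}
Let $Z_r$ be the quotient of the source of~\eqref{eq:counit} by the partitions with more than $r$ blocks. Then $Z_0=0$ and $Z_k(F(1))\simeq C^*(P(k))$. After ordering the blocks of each partition, we have cofibre sequences
\[
W^{\ot r}\ot V_r\to Z_r\to Z_{r-1},\qquad V_r=\bigoplus_{|\pi|=r}V_\pi.
\]
It suffices to show that the first map has a retraction at $F(1)$. Since $Z_{r-1}$ has degree $\leq r-1$, we have $\cro_rZ_r\simeq\cro_r(W^{\ot r})\ot V_r=R[\sym_r]\ot V_r$. Choose $\mu\in P(r)$, which exists as $P(2)\neq\emptyset$. It gives a map $F(1)\to F(r)$, and hence a composite
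\[
Z_r(F(1))\to Z_r(F(r))\to\cro_rZ_r\simeq R[\sym_r]\ot V_r\to V_r,
\]
where the last map takes the coefficient of the identity permutation. Now $W(\mu)$ sends $1\in R$ to the sum $b_1+\dots+b_r$ of the basis vectors of $R^r$. The coefficient of $b_1\ot\dots\ot b_r$ in $(b_1+\dots+b_r)^{\ot r}$ is $1$, so this composite is a retraction.
\end{proof}

\section{The homology of Boardman--Vogt tensor products}\label{sec:applications}

We now combine multiplicativity with inversion, and then apply the result. In the first formula below, the models are chosen as in Lemma~\ref{lem:com}.

\begin{thm}[K\"unneth theorem]\label{thm:kunneth}
Let $P$ and $Q$ be reduced $\infty$-operads of finite type. Then $P\ot Q$ is of finite type, $\cE(P\ot Q)\simeq\cE(P)\oth\cE(Q)$, and for each $k\geq1$ there is an $\sym_k$-equivariant equivalence
\[
C^*\bigl((P\ot Q)(k)\bigr)\simeq B\bigl(\Com,\ \cE(P)\oth\cE(Q),\ I\bigr)(k).
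\]
More generally, if $M$ is a right $P$-module and $N$ is a right $Q$-module of finite type, then
\[
C^*\bigl((M\boxtimes N)(k)\bigr)\simeq B\bigl(\cE(P;M)\oth\cE(Q;N),\ \cE(P)\oth\cE(Q),\ I\bigr)(k).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:admissible}, the complexes $\cE(P)(k)$ and $\cE(Q)(k)$ are admissible. Apply Theorem~\ref{thm:inversion} to $N$. In the resulting bar construction, $\cE(Q;N)(k)$ is the subcomplex indexed by the discrete partition, and the quotient involves only $\cE(Q;N)(l)$ for $l<k$. By induction, all $\cE(Q;N)(k)$ are admissible.

So Theorem~\ref{thm:mult} applies. It shows in particular that all $\cE(P\ot Q)(k)$ are admissible, so that Theorem~\ref{thm:inversion} applies to $P\ot Q$ and $M\boxtimes N$. This gives the second formula. The first is the case $M=P$, $N=Q$. Its right-hand side is admissible, so $P\ot Q$ is of finite type.
\end{proof}

The theorem extends to any finite number of factors by induction. Our first application needs no knowledge of the moment operads.

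\begin{cor}\label{cor:euler}
Let $R$ be a field, and suppose that all $P(k)$ and $Q(k)$ have finite-dimensional total homology. Then so do all $(P\ot Q)(k)$. Define integers $m_k(P)$ by requiring that
\[
\sum_{k\geq1}m_k(P)\frac{x^k}{k!}\qquad\text{and}\qquad\log\sum_{k\geq0}\chi(P(k))\frac{x^k}{k!}
\]
be inverse under composition. Then $m_k(P\ot Q)=m_k(P)\,m_k(Q)$ for all $k$.
\end{cor}

\begin{proof}
Filter $B(\Com,\cE(P),I)(k)$ by forests, for $k\geq2$. One quotient is $\cE(P)(k)[1]$, and the others involve only lower arities. By induction, each $\cE(P)(k)$ has finite-dimensional total homology. The same holds for $Q$, and Theorem~\ref{thm:kunneth} gives the first claim.

Let $e(x)$ and $b(x)$ be the exponential generating series of the Euler characteristics of $\cE(P)$ and $B\cE(P)$. Theorem~\ref{thm:inversion} gives $\sum_k\chi(P(k))x^k/k!=\exp b(x)$. As in~\cite{GK94}, the equivalence $B(\cE,\cE,I)\simeq I$ gives $e(b(x))=x$. Hence $m_k(P)=\chi(\cE(P)(k))$, which is multiplicative.
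\end{proof}

We turn to little cubes. Say that a dg operad $\cS$ is \emph{invertible of degree $d$} if $\cS(k)\simeq R[-d(k-1)]$ for all $k\geq1$ and all its composition maps are quasi-isomorphisms.

\begin{lem}\label{lem:cubes}\leavevmode
\begin{enumerate}[(i)]
\item If $\cS$ is invertible of degree $d$, then $B(\cE\oth\cS)(k)\simeq B\cE(k)[-d(k-1)]$ for every $\cE$.
\item For $n\geq1$, the operad $\cE(\EE_n)$ is invertible of degree $n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), composing the $\cS$-labels of a tree defines a chain map $B(\cE\oth\cS)(k)\to B\cE(k)\ot\cS(k)$, which is a quasi-isomorphism on each tree.

For (ii), by additivity~\cite[5.1.2.2]{HA} and Theorem~\ref{thm:kunneth}, it suffices to treat $n=1$. Restriction along the standard functor $\Delta^\op\to\EE_1^\ot$ is fully faithful on algebras~\cite[\S4.1.2]{HA}. So by Lemma~\ref{lem:comparison} we may compute $[t^{\ot k},t]$ in simplicial objects of $\D$, where $t$ is the nerve of the additive group $R$. There is an exact sequence $0\to R\to\mathrm{cosk}_0R\to t\to0$, so $|t|\simeq R[1]$. If $Z_0=0$, then $[Z,\mathrm{cosk}_0R]=0$, and hence geometric realisation induces an equivalence $[Z,t]\simeq[|Z|,|t|]$. Realisation is symmetric monoidal. Taking $Z=t^{\ot k}$, we find that the homology operad of $\cE(\EE_1)$ is the endomorphism operad of $R[1]$.
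\end{proof}

When $R$ is a field and $P$ is of finite type, we put
\[
f_P(q,x)=\sum_{k\geq0}\sum_{i\geq0}\dim H^i(P(k))\,q^i\,\frac{x^k}{k!}.
\]

\begin{cor}\label{cor:cubes}
Let $P$ be a reduced $\infty$-operad of finite type with $P(2)\neq\emptyset$, and let $n\geq1$. If $R$ is a field, then
\[
f_{P\ot\EE_n}(q,x)=\exp\bigl(q^{-n}\log f_P(q,q^nx)\bigr).
\]
If $R=\ZZ$ and the spaces $P(k)$ have torsion-free homology, then so do the spaces $(P\ot\EE_n)(k)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:kunneth} and Lemma~\ref{lem:cubes}, $B\cE(P\ot\EE_n)(k)\simeq B\cE(P)(k)[-n(k-1)]$. Apply Proposition~\ref{prop:split} to $P$ and to $P\ot\EE_n$. Over a field, it says that $\log f_P$ is the generating series of the cohomology of $B\cE(P)$, which gives the formula. Over $\ZZ$, it shows that $B\cE(P)(k)$ is a summand of $C^*(P(k))$, which gives the last claim.
\end{proof}

For example, $f_{\EE_1}=(1-x)^{-1}$, and so $f_{\EE_{n+1}}=(1-q^nx)^{-1/q^n}$. We recover the Poincar\'e polynomial $\prod_{i<k}(1+iq^n)$ of the configuration space of $k$ points in $\mathbb{R}^{n+1}$. Next, we obtain a homological converse to additivity.

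\begin{cor}\label{cor:factors}
Let $P$ and $Q$ be reduced $\infty$-operads of finite type over $\ZZ$ with $P\ot Q\simeq\EE_n$, where $n\geq1$. Then there is an $m$ with $0\leq m\leq n$ such that, for all $k$,
\[
H_*(P(k);\ZZ)\cong H_*(\EE_m(k);\ZZ)\qquad\text{and}\qquad H_*(Q(k);\ZZ)\cong H_*(\EE_{n-m}(k);\ZZ).
\]
\end{cor}

\begin{proof}
The operad $\cE(P)\oth\cE(Q)$ is invertible of degree $n$. The invertible objects of $\D$ are the shifts of $\ZZ$, and if a tensor product of two maps between such objects is an equivalence, then so is each of them. Hence $\cE(P)$ and $\cE(Q)$ are invertible, of degrees $m$ and $n-m$. Both degrees are non-negative, as moment operads have no homology in positive degrees.

If $P(2)=\emptyset$, then $P\simeq\EE_0$, and Theorem~\ref{thm:inversion} in arity two gives $m=0$. If $P(2)\neq\emptyset$, then $\cE(P)(2)[1]$ is a summand of $C^*(P(2))$ by Proposition~\ref{prop:split}, so $m\geq1$. By Lemma~\ref{lem:cubes}, both $B\cE(P)(k)$ and $B\cE(\EE_m)(k)$ are then equivalent to $B\Com(k)[-m(k-1)]$. We conclude by Proposition~\ref{prop:split}. The same argument applies to $Q$.
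\end{proof}

We finish with a family of tensor products that is not covered by additivity. Let $\Uni$ be the operad of sets whose algebras have a binary operation with a two-sided unit. For $k\geq1$, its $k$-ary operations are the bracketed words that use each of $k$ letters once, so $f_\Uni=(3-\sqrt{1-4x})/2$. Corollary~\ref{cor:cubes} already gives the Betti numbers of $\Uni\ot\EE_n$. The strict tensor square of $\Uni$ is the commutative operad, by the Eckmann--Hilton argument. Its tensor powers as an $\infty$-operad are much larger.

\begin{cor}\label{cor:uni}
For $n\geq1$, the spaces $\Uni^{\ot n}(k)$ have finitely generated free integral homology. Moreover, $f_{\Uni^{\ot n}}=\exp\ell$, where $\ell$ is the unique power series in $x$ without constant term such that
\[
\ell=x+q^{n-1}\sum_{k\geq2}(2^k-3)^n\,\frac{\ell^k}{k!}.
\]
\end{cor}

\begin{proof}
Here $\cJ_\Uni$ is an ordinary category. Let $Y_r$ be the summand of $R[\Uni^\ot(-,\ang r)]$ that corepresents $\cro_r$. It is projective, and isomorphic to the quotient by the morphisms that miss some element of $\{1,\dots,r\}$. So $Y_1(\ang m)$ has a basis of non-empty bracketed words in distinct letters from $\{1,\dots,m\}$. Likewise, $Y_2(\ang m)$ has a basis of pairs $(a,b)$ of such words with no letter in common.

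The binary operation induces a map $Y_2\to Y_1$, given by $(a,b)\mapsto ab-a-b$. It is injective, since the words $ab$ are distinct and longer than $a$ and $b$. Its cokernel is $W$, by sending a word to the sum of its letters. Thus $\cE(\Uni)(k)$ is computed by the two-term complex
\[
\cro_1W^{\ot k}=R\longrightarrow R[\Sur(k,2)]=\cro_2W^{\ot k},
\]
which sends $1$ to the sum of all surjections. For $k\geq2$ its cohomology is free of rank $2^k-3$, in degree one. By Theorem~\ref{thm:kunneth}, the cohomology of $\cE(\Uni^{\ot n})(k)$ is free of rank $(2^k-3)^n$, in degree $n$.

Filter $B\cE(\Uni^{\ot n})(k)$ by the number of vertices. Trees with $r$ vertices contribute only in cohomological degree $r(n-1)$. A differential would lower $r$ and raise this degree, so the spectral sequence collapses. The cohomology is therefore free, and its generating series satisfies the displayed recursion for rooted trees. Now apply Proposition~\ref{prop:split}.
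\end{proof}

For $n=2$, the Poincar\'e polynomials in arities $2$, $3$ and $4$ are
\[
1+q,\qquad 1+28q+3q^2,\qquad 1+275q+265q^2+15q^3.
\]
The first is that of the join $S^0*S^0$, in agreement with~\cite{FV15}.

\end{document}
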